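\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title[Partial data without stationary phase]{Partial data for the planar
Calder\'on problem without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Imanuvilov, Uhlmann and Yamamoto that
partial Cauchy data determine the potential of a Schr\"odinger equation in a
simply connected plane domain. The proof applies to bounded complex potentials
and to data on any boundary arc. It uses complex geometrical optics solutions
whose phases are high powers of one quadratic polynomial. Their products
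converge weakly to a multiple of a characteristic function, so no asymptotic
expansion is needed.
\end{abstract}
\maketitle

\section{\bf Introduction}

Calder\'on \cite{C} asked whether the conductivity of a body can be found from
voltages and currents measured on its surface. For regular conductivities the
question reduces to recovering the potential of a Schr\"odinger equation from
Cauchy data. With data on the whole boundary, uniqueness in dimensions three
and higher is due to Sylvester and Uhlmann \cite{SU}. In the plane it was proved
for conductivities by Nachman \cite{N} and by Astala and P\"aiv\"arinta
\cite{AP}, and for potentials by Bukhgeim \cite{Bu}, who applied the stationary
phase method to solutions with a quadratic holomorphic phase. Potentials in
$L^p$, $p>1$, are treated in \cite{CW,F}.

For data on part of the boundary, the basic results in higher dimensions were
obtained by Carleman estimates \cite{BuU,KSU} and by reflection \cite{I}.
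Imanuvilov, Uhlmann and Yamamoto \cite{IUY1} proved a planar counterpart of
\cite{KSU} for $C^{1+\ell}$ potentials, and this is the theorem we reprove. They
later allowed data on an arbitrary open subset of the boundary \cite{IUY2}.
Guillarmou and Tzou \cite{GT} extended that result to Riemann surfaces, and
Imanuvilov and Yamamoto \cite{IY} to potentials in $W^{1,p}$, $p>2$. All four
proofs construct a holomorphic Morse phase, expand the solutions up to an error
$o(1/\tau)$ in a large parameter $\tau$, and isolate the contribution of one
critical point. Recently C\^arstea, Feizmohammadi, Krupchyk and Uhlmann
\cite[Corollary 1.6]{CFKU} reached bounded potentials on manifolds of any
dimension $n\ge2$, by a continuation argument for mixed Green kernels adapted
from \cite{O}. Harrach \cite{H} proved local data uniqueness for bounded
measurable conductivities in the plane. In view of these results, our
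contribution is the proof rather than the statement.

Let $\Omega\subset\R^2$ be a bounded simply connected domain with smooth
boundary and outer unit normal $\nu$. Fix open sets
$\Gamma_D,\Gamma_N\subset\partial\Omega$. For a complex-valued
$q\in L^\infty(\Omega)$ put
\[
\mathcal C_q=\left\{\left(u|_{\Gamma_D},
\frac{\partial u}{\partial\nu}\Big|_{\Gamma_N}\right)\ \Big|\
u\in H^1(\Omega),\ (\Delta+q)u=0\text{ in }\Omega,\
u|_{\partial\Omega\setminus\Gamma_D}=0\right\}.
\]
We make no assumption on the Dirichlet spectrum of $\Delta+q$.

\begin{theorem}\label{main}
Suppose that $\Gamma_D\cap\Gamma_N\neq\emptyset$. If
$q_1,q_2\in L^\infty(\Omega)$ and $\mathcal C_{q_1}=\mathcal C_{q_2}$, then
$q_1=q_2$ almost everywhere.
\end{theorem}

This contains \cite[Theorem 1.1]{IUY1}. There $\Omega$ is normalized to be the
unit disc, $q_j\in C^{1+\ell}(\overline\Omega)$, the solutions vanish on the arc
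$\Gamma_-=\{e^{i\theta}:|\theta|<\theta_0\}$, and the Neumann data are taken on
$\Gamma_{-,\epsilon}=\{e^{i\theta}:|\theta|<\theta_0+\epsilon\}$, where
$0<\theta_0<\theta_0+\epsilon\le\pi$. Thus
$\Gamma_D=\partial\Omega\setminus\overline{\Gamma_-}$ and
$\Gamma_N=\Gamma_{-,\epsilon}$, and both contain the arc
$\theta_0<\theta<\theta_0+\epsilon$.

The result on conductivities in \cite{IUY1} follows as well. Write
$\Lambda_\gamma f=\gamma\,\partial v/\partial\nu$, where
$\operatorname{div}(\gamma\nabla v)=0$ in $\Omega$ and $v|_{\partial\Omega}=f$.

\begin{corollary}\label{coro}
Suppose that $\Gamma_D\cap\Gamma_N\neq\emptyset$, and let
$\gamma_1,\gamma_2\in C^2(\overline\Omega)$ be positive and equal on
$\partial\Omega$. If $\Lambda_{\gamma_1}f=\Lambda_{\gamma_2}f$ on $\Gamma_N$ for
all $f\in H^{1/2}(\partial\Omega)$ vanishing outside $\Gamma_D$, then
$\gamma_1=\gamma_2$.
\end{corollary}

Here is the idea of the proof. A conformal map places the inaccessible part of
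the boundary on the real axis. Instead of multiplying a fixed phase by a large
parameter, we take
\[
\Phi_n=\varphi_n+i\psi_n=(P/\rho)^n,\qquad P(z)=(z-w)(z-\overline w),
\]
with $\rho>0$ small and fixed, and let $n\to\infty$. The harmonic functions
$e^{\pm\varphi_n}\sin\psi_n$ vanish on the real axis. Their product
$\sin^2\psi_n$ tends to $0$ where $|P|<\rho$, and weakly to $1/2$ where
$|P|>\rho$. The errors caused by the potentials tend to zero, because in the
first region $\sin\psi_n$ is small and in the second the gradient of the
Carleman weight is large. Since the main term has size one, no rate of
convergence is needed. The limit gives the mean of $q_1-q_2$ over a small
neighborhood of $w$.

Most of the tools are borrowed. Holomorphic phases with critical points come
from \cite{Bu}. The Carleman estimate is a version, without boundary terms, of
the one proved by factoring the Laplacian in \cite[Section 2]{IUY1}, and passing
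from it to solutions by duality is standard \cite{KSU}. Phases that are real on
the inaccessible boundary are used in \cite{IUY2,GT}, and reflection in
\cite{ALP,I,H}. Phases $z^n$ of fixed degree serve to locate inclusions in
\cite{UW}. We are not aware of an earlier use of the limit $n\to\infty$
described above. Unlike \cite{IUY2,GT,IY,CFKU}, we treat only simply connected
domains.

Section 2 contains the Carleman estimate, Section 3 the construction of the
solutions, and Section 4 the proofs of Theorem \ref{main} and Corollary
\ref{coro}. Only textbook results are used without proof.

\section{\bf A Carleman estimate uniform in the weight}

\noindent{\bf Notations.} We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$ and write
$\partial_z=\frac12(\partial_{x_1}-i\partial_{x_2})$,
$\partial_{\overline z}=\frac12(\partial_{x_1}+i\partial_{x_2})$. The open disc
of center $w$ and radius $t$ is $B(w,t)$. We put $B=B(0,1)$ and
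$\|\cdot\|=\|\cdot\|_{L^2(B)}$. A function $f$ on $B$ is \emph{even} if
$f(\overline z)=f(z)$ and \emph{odd} if $f(\overline z)=-f(z)$.

\medskip

In this section $\Phi=\varphi+i\psi$ is any holomorphic polynomial, with
$\varphi,\psi$ real. Thus $\Delta\varphi=0$ and $|\nabla\varphi|=|\Phi'|$. For
$W\in C_0^\infty(B)$ we have
\begin{equation}\label{poincare}
\|W\|\le\|\nabla W\|=2\|\partial_{\overline z}W\|.
\end{equation}
The inequality follows from $2\|W\|^2=-\int_Bx\cdot\nabla|W|^2\,dx$, and the
equality from Plancherel's theorem.

\begin{proposition}\label{free}
If $u\in C_0^\infty(B)$ and $v=e^\varphi u$, then
\begin{equation}\label{carleman0}
\|\nabla v\|^2+\|\Phi'v\|^2\le\|e^\varphi\Delta u\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $u$ is real.
The function $W=2e^\Phi\partial_zu$ satisfies $|W|=e^\varphi|\nabla u|$ and
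$2\partial_{\overline z}W=e^\Phi\Delta u$. Hence (\ref{poincare}) gives
$\|e^\varphi\nabla u\|\le\|e^\varphi\Delta u\|$. On the other hand,
\[
\|e^\varphi\nabla u\|^2=\|\nabla v-v\nabla\varphi\|^2
=\|\nabla v\|^2+\|\Phi'v\|^2-\int_B\nabla(v^2)\cdot\nabla\varphi\,dx,
\]
and the last integral vanishes because $\varphi$ is harmonic.
\end{proof}

A potential can be added as soon as $|\Phi'|$ is large outside a set of small
area.

\begin{theorem}\label{carleman}
For every $M>0$ there is $\delta=\delta(M)>0$ with the following property. If
$\|q\|_{L^\infty(B)}\le M$ and
\begin{equation}\label{small}
\meas\{z\in B:|\Phi'(z)|<4M\}\le\delta,
\end{equation}
then
\begin{equation}\label{carleman1}
\|(1+|\Phi'|)e^\varphi u\|\le4\|e^\varphi(\Delta+q)u\|
\quad\text{for all }u\in C_0^\infty(B).
\end{equation}
\end{theorem}

\begin{proof}
Let $v=e^\varphi u$ and let $Z$ be the set in (\ref{small}). By H\"older's
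inequality and the Sobolev inequality $\|v\|_{L^4(B)}\le C\|\nabla v\|$,
\[
\|qv\|\le M\|v\|_{L^2(Z)}+\tfrac14\|\Phi'v\|
\le CM\delta^{1/4}\|\nabla v\|+\tfrac14\|\Phi'v\|.
\]
Choose $\delta$ with $CM\delta^{1/4}=1/4$. Then (\ref{carleman0}) gives
$\|qv\|\le\frac12\|e^\varphi\Delta u\|$, so that
$\|e^\varphi\Delta u\|\le2\|e^\varphi(\Delta+q)u\|$. Finally, by
(\ref{poincare}) and (\ref{carleman0}),
\[
\|(1+|\Phi'|)v\|\le\|\nabla v\|+\|\Phi'v\|\le2\|e^\varphi\Delta u\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{solve}
Under the assumptions of Theorem \ref{carleman}, for every $f\in L^2(B)$ there
is $r\in L^2(B)$ such that
\begin{equation}\label{solvable}
(\Delta+q)(e^\varphi r)=e^\varphi f\quad\text{in }\mathcal D'(B),\qquad
\|r\|\le4\left\|\frac{f}{1+|\Phi'|}\right\|.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{carleman1}) and the Cauchy--Schwarz inequality, the linear functional
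\[
e^\varphi(\Delta+q)u\longmapsto\int_Bfe^\varphi u\,dx,\qquad u\in C_0^\infty(B),
\]
is well defined on a subspace of $L^2(B)$ and has norm at most
$4\|f/(1+|\Phi'|)\|$. By the Hahn--Banach and Riesz theorems it is given by
integration against some $r\in L^2(B)$ with the same bound. This is
(\ref{solvable}).
\end{proof}

\section{\bf Complex geometrical optics solutions with phases of growing degree}

\subsection{The phase $\Phi_n$}

Fix $w\in B$ and $\rho>0$, and set
\begin{equation}\label{phase}
P(z)=(z-w)(z-\overline w),\qquad \Phi_n=\varphi_n+i\psi_n=(P/\rho)^n .
\end{equation}
Since $P$ has real coefficients, $\varphi_n$ is even and $\psi_n$ is odd. Put
\[
E_\rho=\{z\in B:|P(z)|<\rho\},\qquad
G_\rho=\{z\in B:|P(z)|>\rho,\ P'(z)\ne0\}.
\]
These two open sets cover $B$ up to a null set. Also
$E_\rho\subset B(w,\sqrt\rho)\cup B(\overline w,\sqrt\rho)$, so
$\meas E_\rho\le2\pi\rho$. As $n\to\infty$,
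\begin{equation}\label{dichotomy}
\psi_n\to0\ \text{ in }E_\rho,\qquad
\frac1{\Phi_n'}=\frac{P}{nP'}\left(\frac\rho P\right)^n\to0\ \text{ in }G_\rho,
\end{equation}
in both cases uniformly on compact subsets.

\begin{proposition}\label{weak}
For every $g\in L^1(B)$,
\[
\lim_{n\to\infty}\int_Bg\sin^2\psi_n\,dx=\frac12\int_{B\setminus E_\rho}g\,dx .
\]
\end{proposition}

\begin{proof}
We may assume that $g$ is real. The integral over $E_\rho$ tends to zero by
(\ref{dichotomy}) and dominated convergence. Since
$2\sin^2\psi_n=1-\operatorname{Re}e^{2i\psi_n}$, it remains to show that
$\int_{G_\rho}ge^{2i\psi_n}dx\to0$. By density in $L^1(G_\rho)$ we may take
$g\in C_0^\infty(G_\rho)$. From $2i\psi_n=\Phi_n-\overline{\Phi_n}$ we get
$\partial_ze^{2i\psi_n}=\Phi_n'e^{2i\psi_n}$, and therefore
\[
\int_{G_\rho}ge^{2i\psi_n}\,dx
=-\int_{G_\rho}\partial_z\left(\frac g{\Phi_n'}\right)e^{2i\psi_n}\,dx .
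\]
This tends to zero: the holomorphic functions $1/\Phi_n'$, and hence their
derivatives, tend to zero uniformly on compact subsets of $G_\rho$.
\end{proof}

\subsection{Construction of the solutions}

\begin{proposition}\label{cgo}
Let $q$ be even, $\|q\|_{L^\infty(B)}\le M$, and $0<2\pi\rho<\delta(M)$. For
either sign and all large $n$, the equation $(\Delta+q)U=0$ in $B$ has a
solution $U\in H^2_{\rm loc}(B)$ which vanishes on the diameter $(-1,1)$ and has
the form
\[
U=e^{\pm\varphi_n}(\sin\psi_n+r_n),\qquad\text{where }\
\lim_{n\to\infty}\|r_n\|=0 .
\]
\end{proposition}

\begin{proof}
We have $\meas E_\rho<\delta$, and $\meas\{z\in G_\rho:|\Phi_n'|<4M\}\to0$ by
(\ref{dichotomy}). So $\Phi=\pm\Phi_n$ satisfies (\ref{small}) for large $n$.
Let $r_n$ be given by Proposition \ref{solve} for this phase and
$f=-q\sin\psi_n$. As $q$ and $\varphi_n$ are even and $f$ is odd, the odd part
of $r_n$ also satisfies (\ref{solvable}). We may thus take $r_n$ odd. Moreover
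\[
\|r_n\|\le4M\left\|\frac{\sin\psi_n}{1+|\Phi_n'|}\right\|\longrightarrow0
\]
by dominated convergence, because by (\ref{dichotomy}) the numerator tends to
zero in $E_\rho$ and the denominator tends to infinity in $G_\rho$.

The function $e^{\pm\varphi_n}\sin\psi_n=\pm\im e^{\pm\Phi_n}$ is harmonic, so
$(\Delta+q)U=0$. Since $U$ and $\Delta U$ are in $L^2(B)$, interior regularity
gives $U\in H^2_{\rm loc}(B)\subset C(B)$. Being odd, $U$ vanishes on $(-1,1)$.
\end{proof}

\section{\bf Proof of the main theorem}

Let $q_1,q_2$ be as in Theorem \ref{main}. Fix an open arc
$\Gamma\subset\Gamma_D\cap\Gamma_N$ with distinct endpoints. We begin with the
usual orthogonality relation.

\begin{proposition}\label{orth}
If $u_j\in H^2(\Omega)$, $(\Delta+q_j)u_j=0$ in $\Omega$ and $u_j=0$ on
$\partial\Omega\setminus\Gamma$ for $j=1,2$, then
\[
\int_\Omega(q_1-q_2)u_1u_2\,dx=0 .
\]
\end{proposition}

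\begin{proof}
Since $\mathcal C_{q_1}=\mathcal C_{q_2}$, there is a solution
$\widetilde u\in H^1(\Omega)$ of $(\Delta+q_2)\widetilde u=0$ such that
$d=u_1-\widetilde u$ satisfies $d=0$ on $\partial\Omega$ and
$\partial d/\partial\nu=0$ on $\Gamma_N$. We have
$(\Delta+q_2)d=(q_2-q_1)u_1\in L^2(\Omega)$, so $d\in H^2(\Omega)$ by regularity
for the Dirichlet problem. Green's formula gives
\[
\int_\Omega(q_2-q_1)u_1u_2\,dx
=\int_{\partial\Omega}u_2\frac{\partial d}{\partial\nu}\,d\sigma=0,
\]
as the second factor vanishes on $\Gamma$ and the first vanishes elsewhere.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{main}.}
Choose a smooth simply connected domain $\Omega_0\subset\{x_2>0\}$ with
$\overline{\Omega_0}\subset B$ whose boundary contains the segment
$I=[-\frac12,\frac12]$. By the Riemann mapping theorem and the
Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, every bounded
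smooth simply connected domain is the image of the disc under a conformal map
which extends to a smooth diffeomorphism of the closures. Any boundary arc of
the disc with distinct endpoints is carried onto any other by an automorphism.
Hence there is a diffeomorphism $F:\overline{\Omega_0}\to\overline\Omega$,
holomorphic in $\Omega_0$, with $F(I)=\partial\Omega\setminus\Gamma$.

Put $Q_j=|F'|^2\,(q_j\circ F)$ in $\Omega_0$. Extend $Q_j$ by zero to the rest of
the upper half of $B$, and then evenly to $B$. Let $M>0$ bound $|Q_1|$ and
$|Q_2|$, and put $Q=Q_1-Q_2$.

Let $w\in\Omega_0$ be a Lebesgue point of $Q$, let $0<2\pi\rho<\delta(M)$, and
define $\Phi_n$ by (\ref{phase}). For large $n$, Proposition \ref{cgo} provides
solutions
\[
U_1=e^{\varphi_n}(\sin\psi_n+r_{1,n}),\qquad
U_2=e^{-\varphi_n}(\sin\psi_n+r_{2,n})
\]
of $(\Delta+Q_j)U_j=0$ which vanish on $I$, with $\|r_{j,n}\|\to0$. The functions
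$u_j=U_j\circ F^{-1}$ belong to $H^2(\Omega)$, solve $(\Delta+q_j)u_j=0$ and
vanish on $\partial\Omega\setminus\Gamma$. Proposition \ref{orth} and a change of
variables give
\[
\int_{\Omega_0}Q\,(\sin\psi_n+r_{1,n})(\sin\psi_n+r_{2,n})\,dx=0 .
\]
Let $n\to\infty$. The terms containing a remainder tend to zero, so Proposition
\ref{weak}, applied with $g=Q$ in $\Omega_0$ and $g=0$ elsewhere, yields
\[
\int_{\Omega_0\setminus E_\rho}Q\,dx=0\qquad\text{for all small }\rho>0 .
\]
Letting $\rho\to0$ we find $\int_{\Omega_0}Q\,dx=0$. By subtraction,
\begin{equation}\label{mean}
\int_{\Omega_0\cap E_\rho}Q\,dx=0\qquad\text{for all small }\rho>0 .
\end{equation}
For $z\in\Omega_0$ we have $\im w\le|z-\overline w|\le2$. Hence, for small $\rho$,
\[
B(w,\rho/2)\subset\Omega_0\cap E_\rho\subset B(w,\rho/\im w).
\]
Together with (\ref{mean}) this implies
\[
|Q(w)|\le\frac4{\pi\rho^2}\int_{B(w,\rho/\im w)}|Q-Q(w)|\,dx\longrightarrow0
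\quad\text{as }\rho\to0 .
\]
Almost every point of $\Omega_0$ is a Lebesgue point, so $Q=0$ almost everywhere
in $\Omega_0$. Since $F'\neq0$, we conclude that $q_1=q_2$. $\blacksquare$

\medskip

\noindent{\bf Proof of Corollary \ref{coro}.}
Let $\Gamma\subset\Gamma_D\cap\Gamma_N$ be an open arc, and put
$s_j=\sqrt{\gamma_j}$, $q_j=-\Delta s_j/s_j$. Since
$\operatorname{div}(\gamma_j\nabla v)=s_j(\Delta+q_j)(s_jv)$, the Dirichlet
problem for $\Delta+q_j$ is uniquely solvable. Let $u_j$ be its solution with
boundary value $f\in H^{1/2}(\partial\Omega)$ vanishing outside $\Gamma$. Then
$\partial_\nu u_j=s_j^{-1}\Lambda_{\gamma_j}(f/s_j)+s_j^{-1}(\partial_\nu s_j)f$,
so by hypothesis
\[
\partial_\nu(u_1-u_2)=\beta f\ \text{ on }\Gamma,\qquad
\beta=s_1^{-1}\partial_\nu(s_1-s_2).
\]
The standard estimates for the Dirichlet problem give
\[
\|\partial_\nu(u_1-u_2)\|_{H^{1/2}(\partial\Omega)}\le C\|u_1-u_2\|_{H^2(\Omega)}
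\le C'\|u_1\|_{L^2(\Omega)}\le C''\|f\|_{L^2(\partial\Omega)} .
\]
Thus multiplication by $\beta$ is a compact operator on $L^2(\Gamma)$, which
forces $\beta=0$ on $\Gamma$. Theorem \ref{main}, with both boundary sets equal
to $\Gamma$, now gives $q_1=q_2$. Finally $s_1-s_2$ solves
$(\Delta+q_1)(s_1-s_2)=0$ and vanishes on $\partial\Omega$, so $s_1=s_2$.
$\blacksquare$

\end{document}
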